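\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Uncountable excellent rings with countable spectra]{A Short Construction of Uncountable Excellent Regular Local Rings with Countable Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loepp and Michaelsen that uncountable excellent regular local rings with countable spectra exist in every dimension. Our ring is built in one step from the subseries of a single series.
\end{abstract}

\maketitle

\section{Introduction}

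M.~Hochster \cite{Hochster} determined which spaces are prime spectra of commutative rings. For Noetherian rings, even the relation between the size of a ring and the size of its spectrum was slow to emerge. Uncountable Noetherian domains with countable spectra in dimensions two and higher were first found by C.~Colbert \cite{Colbert}. S.~Loepp and A.~Michaelsen \cite{LM} then proved the following theorem, of which we give a simpler proof.

\begin{theorem}\label{main}
In every dimension $n\geq 0$ there is an excellent regular local ring that is uncountable and has only countably many prime ideals.
\end{theorem}

Any uncountable field settles the case $n=0$. For $n\geq 1$ we work between $R=\Q[x_1,\ldots,x_n]_{(x_1,\ldots,x_n)}$ and its completion $T$. The main task is to find an uncountable intermediate ring $A$ in which every element is an element of $R$ times a unit of $T$.

The simplest earlier argument that we know is due to Loepp and T.~Yu \cite{LY}, who streamlined and generalized the construction in \cite{LM}. They obtain $A$ in three stages \cite[Lemmas 3.4 and 3.5, Theorem 3.6]{LY}. An algorithm with three cases produces one series that can be adjoined to a given countable ring, a counting argument shows that this series can be chosen outside the ring, and a transfinite recursion repeats the process $\aleph_1$ times. We replace all three stages by the single formula \eqref{recursion}. It defines a series whose subseries can all be adjoined to $R$ at once. No chain of subrings is needed, nor is the completion criterion of R.~Heitmann \cite{Heitmann} used in both earlier proofs. The resulting ring has the same cardinality $2^{\aleph_0}$ as $T$, whereas those two constructions give cardinality $\aleph_1$.

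Several ingredients come from earlier work. Making the tail of a series divisible by the value of a polynomial at a partial sum is the device of \cite[Lemma 5.1]{LM}, whose authors credit ideas of Colbert and W.~Zhu. Our requirement on $A$, and the step of intersecting its fraction field with $T$, are taken from \cite[Definition 3.1 and Theorem 3.7]{LY}. Extending ideals and comparing formal fibers follows \cite[Section 6]{LM}. Finally, producing continuum many elements simultaneously, by meeting finitely many conditions at each stage, is in the spirit of von Neumann's algebraically independent numbers \cite{vN} and Mycielski's theorem on independent sets \cite{Mycielski}. We assume no result from these papers.

Section \ref{prelim} fixes notation and lists the standard facts that we use. Section \ref{construction} constructs the ring $A$. In Section \ref{properties} we pass from $A$ to a ring $B$ and show that $B$ satisfies Theorem \ref{main}.

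\section{Preliminaries}\label{prelim}

Local rings are understood to be Noetherian, and $\N=\{1,2,\ldots\}$. Fix $n\geq 1$ and put
\[
R=\Q[x_1,\ldots,x_n]_{(x_1,\ldots,x_n)},\qquad T=\widehat{R}=\Q[[x_1,\ldots,x_n]].
\]
Let $\m$ and $M=\m T$ be the maximal ideals of these two domains. Recall that $\bigcap_k M^k=(0)$, that ideals of $T$ are closed in the $M$-adic topology, and that the elements of $1+M$ are units. Since $T$ is faithfully flat over $R$, we have
\begin{equation}\label{flat}
IT\cap R=I\quad\text{for every ideal $I$ of $R$;}
\end{equation}
see \cite[Theorems 7.5 and 8.14]{Matsumura}.

Let $C$ be a local ring, let $P\in\spec C$, and write $k(P)$ for the fraction field of $C/P$. The \emph{formal fiber} of $C$ at $P$ is the ring
\[
\widehat{C}\otimes_C k(P)=(C\setminus P)^{-1}(\widehat{C}/P\widehat{C}).
\]
The ring $C$ is excellent if and only if it is universally catenary and $\widehat{C}\otimes_C L$ is regular for every $P$ and every finite field extension $L$ of $k(P)$. Localizations of finitely generated algebras over a field are excellent, so $R$ is excellent. Both statements are in \cite[(7.8.3)]{EGA}. We use the first in the following standard form.

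\begin{lemma}\label{criterion}
A regular local ring $C$ containing $\Q$ is excellent if and only if its formal fibers are regular rings.
\end{lemma}

\begin{proof}
Regular local rings are universally catenary \cite[Theorems 17.8 and 17.9]{Matsumura}. In characteristic zero every finite extension $L$ of $k(P)$ is separable. Hence $\widehat{C}\otimes_C L$ is \'etale over the formal fiber at $P$, and is regular whenever that fiber is. For the converse take $L=k(P)$.
\end{proof}

\section{The Construction}\label{construction}

The polynomial ring $R[Y_1,Y_2,\ldots]$ is countable. List its elements as $f_1,f_2,\ldots$. We define nonzero elements $d_1,d_2,\ldots$ of $R$, starting with $d_1=x_1$. Given $d_1,\ldots,d_k$, let $V_k$ be the set of nonzero values taken by $f_1,\ldots,f_k$ as each variable ranges over the sums $\sum_{i\in E}d_i$ with $E\subseteq\{1,\ldots,k\}$. A polynomial involves only finitely many variables, so $V_k$ is a finite subset of $R$. Put
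\begin{equation}\label{recursion}
d_{k+1}=x_1d_k\prod_{v\in V_k}v,
\end{equation}
where an empty product is $1$.

Since $d_k\in M^k$, every subset $E$ of $\N$ gives a convergent series in $T$. We write
\[
t_E=\sum_{i\in E}d_i\in T\qquad\text{and}\qquad t_{E,k}=\sum_{i\in E,\ i\leq k}d_i\in R.
\]
The closed ideal $d_{k+1}T$ contains $d_i$ for all $i>k$, and therefore
\begin{equation}\label{tail}
t_E\equiv t_{E,k}\pmod{d_{k+1}T}.
\end{equation}
Let $A=R[\,t_E : E\subseteq\N\,]$ be the subring of $T$ generated by $R$ and all these series.

\begin{lemma}\label{ring A}
The elements $t_E$ are pairwise distinct, and every element of $A$ is an element of $R$ times a unit of $T$.
\end{lemma}

\begin{proof}
Let $E\neq F$, and let $k$ be the least integer lying in just one of the two sets, say in $E$. By \eqref{tail} and \eqref{recursion},
\[
t_E-t_F\in d_k+d_{k+1}T\subseteq d_k(1+M),
\]
so $t_E\neq t_F$.

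Now let $a\in A$. We may assume that $a\neq 0$. Write $a=f_j(t_{E_1},\ldots,t_{E_m})$, choose $k\geq j$ with $a\notin M^{k+1}$, and put
\[
r=f_j(t_{E_1,k},\ldots,t_{E_m,k})\in R.
\]
By \eqref{tail} we have $a-r\in d_{k+1}T\subseteq M^{k+1}$, so $r\neq 0$. Thus $r\in V_k$, and \eqref{recursion} gives $d_{k+1}\in rM$. It follows that $a\in r+d_{k+1}T\subseteq r(1+M)$.
\end{proof}

\section{Properties of the Resulting Ring}\label{properties}

Let $K$ be the fraction field of $A$, taken inside that of $T$, and define
\[
B=K\cap T.
\]
If an element of $B$ is a unit of $T$, then its inverse lies in both $K$ and $T$, so it is a unit of $B$. Hence $M\cap B$ is the only maximal ideal of $B$.

\begin{lemma}\label{ring B}
Every element of $B$ is an element of $R$ times a unit of $B$. Consequently, $J=(J\cap R)B$ for every ideal $J$ of $B$.
\end{lemma}

\begin{proof}
Let $b\in B$ be nonzero. Applying Lemma \ref{ring A} to a numerator and a denominator of $b$, we get $b=(r_1/r_2)u$ with $r_1,r_2\in R$ nonzero and $u$ a unit of $T$. By \eqref{flat},
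\[
r_1=r_2bu^{-1}\in r_2T\cap R=r_2R,
\]
so $r=r_1/r_2$ lies in $R$. Moreover $u=b/r$ lies in $K\cap T=B$, and so it is a unit of $B$. If $b$ belongs to an ideal $J$, then $r=bu^{-1}\in J\cap R$, and hence $b\in(J\cap R)B$.
\end{proof}

The next result completes the proof of Theorem \ref{main}.

\begin{theorem}
The ring $B$ is an excellent regular local ring of dimension $n$ with completion $T$. It has $2^{\aleph_0}$ elements and only countably many ideals.
\end{theorem}

\begin{proof}
We have $|B|=2^{\aleph_0}$, because $B$ contains the distinct elements $t_E$ and lies in $T$. The ring $R$ is countable and Noetherian, so it has countably many ideals, all finitely generated. By Lemma \ref{ring B}, the ideals of $B$ are also countable in number and finitely generated. In particular, $B$ is local.

For every $k\geq 1$, Lemma \ref{ring B} and \eqref{flat} give
\[
M^k\cap B=(M^k\cap R)B=\m^kB.
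\]
Thus the maximal ideal of $B$ is $\m B$, and the natural maps $B/\m^kB\to T/M^k$ are injective. They are surjective because $B$ contains $\Q[x_1,\ldots,x_n]$. Hence $\widehat{B}=T$ and $\dim B=\dim T=n$. Since $x_1,\ldots,x_n$ generate its maximal ideal, $B$ is regular.

It remains to check excellence. Let $P\in\spec B$ and put $\p=P\cap R$, so that $R\setminus\p\subseteq B\setminus P$. By Lemma \ref{ring B}, we have $PT=\p T$, and every element of $B\setminus P$ is a unit times an element of $R\setminus\p$. Therefore
\[
(B\setminus P)^{-1}(T/PT)=(R\setminus\p)^{-1}(T/\p T).
\]
That is, the formal fiber of $B$ at $P$ is the same ring as the formal fiber of $R$ at $\p$. This ring is regular because $R$ is excellent, and so $B$ is excellent by Lemma \ref{criterion}.
\end{proof}

\end{document}
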